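\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dalt}{dalt}

\begin{document}

\title{Conway spheres and the Turaev genus of a quasi-alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turaev genus measures how far a knot is from being alternating. Its standard lower bounds come from knot homology theories, and they vanish on quasi-alternating knots. We show that, for every $n\geq 2$, there are infinitely many hyperbolic quasi-alternating knots whose Turaev genus and dealternating number both equal $n$. One of them has at most $8n+1$ crossings. The lower bound is obtained by cutting an arbitrary spanning surface along $n$ Conway spheres, and showing that each sphere contributes a positive direction to its Gordon--Litherland form.
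\end{abstract}

\keywords{Conway sphere, dealternating number, Gordon--Litherland form, quasi-alternating knot, spanning surface, Tait graph, Turaev genus.}
\subjclass[2020]{Primary: 57K10. Secondary: 05C10, 57K18.}

\maketitle

\section{Introduction}
Every link diagram has an associated closed orientable surface, introduced by Turaev \cite{Tu}, on which it is alternating. The least genus of this surface, over all diagrams of a link $L$, is the \emph{Turaev genus} $g_T(L)$. It is zero exactly when $L$ is alternating \cite{DFKLS}. Any diagram gives an upper bound for $g_T$, but lower bounds are harder to find. The standard ones are derived from the widths of Khovanov homology \cite{CKS} and knot Floer homology \cite{Lo}, and from the differences between the signature and the concordance invariants of these two theories \cite{DL1}.

The quasi-alternating links of Ozsv\'ath and Szab\'o \cite{OS} form a class that contains all non-split alternating links. By a theorem of Manolescu and Ozsv\'ath \cite{MO}, both homologies of a quasi-alternating knot are thin, and are supported on the diagonal determined by the signature. All of the bounds above are then zero. This leads to the following problem, which is raised in the surveys \cite{CK2,KK}:
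\begin{itemize}
\item Determine which values the Turaev genus takes on quasi-alternating, or on homologically thin, knots.
\end{itemize}

We show that every value is taken, and that this remains true among hyperbolic knots. The values $0$ and $1$ are attained by $4_1$ and $8_{20}$. For each $n\geq 2$ we construct infinitely many hyperbolic quasi-alternating knots of Turaev genus exactly $n$ (Theorem~\ref{t.hyp}). Their dealternating number is also $n$, and the smallest has a diagram with $8n+1$ crossings. So on this class the Turaev genus can grow linearly with the crossing number.

The knots belong to a larger family, obtained by substituting a fixed $7$-crossing tangle for $n$ crossings of an alternating diagram (Definition~\ref{d.link}). We find the Turaev genus of every link in the family (Theorem~\ref{t.main}). A link of Turaev genus $g$ and non-zero determinant has a spanning surface whose Gordon--Litherland form has at most $g$ positive eigenvalues, and we show that every spanning surface of one of our links has at least $n$. Each substituted tangle contains a Conway sphere, which the surface meets in two arcs of some slope. For one range of slopes we find a homology class of non-negative square inside the sphere. For all other slopes, the class dual to one of the arcs has positive square.

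The closest earlier work is as follows. Dasbach and Lowrance \cite{DL2} used the extreme coefficients of the Jones polynomial to obstruct Turaev genus one, and this shows that certain $12$-crossing quasi-alternating knots have Turaev genus two (see \cite{KK}). Greene \cite{Gr} and Howie \cite{Ho} characterized alternating knots by their spanning surfaces. The idea of turning such a characterization into a lower bound for $g_T$, the spanning surface defect, is due to Ito \cite{It}. The connected sum formula for the defect (see Knihs, Patel, Sabloff and Rugg \cite{KPSR}) can be used to produce \emph{composite} quasi-alternating knots of large Turaev genus, but it gives no information about prime knots. To our knowledge, no prime quasi-alternating knot was known to have Turaev genus greater than two.

Section~\ref{s2} collects the results we need on Tait graphs, spanning surfaces and tangles. In Section~\ref{s3} we define our links, prove that they are quasi-alternating, and bound their Turaev genus from above. The matching lower bound is proved in Section~\ref{s4}. Section~\ref{s5} selects hyperbolic knots from the family.

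\section{Tait graphs, spanning surfaces and tangles}\label{s2}
In this section we fix our conventions and state the known results that we use. Links lie in $S^3$, and link diagrams are connected. We write $\Sigma(L)$ for the double branched cover of $L$, and $\det L$ for its determinant.

\subsection{Tait graphs and the Turaev genus}
Colour the regions of a diagram $D$ in checkerboard fashion. The \emph{black surface} of $D$ consists of a disc for each black region and a half-twisted band for each crossing. The \emph{white surface} is defined similarly, and at each crossing the black and white bands have opposite handedness. The \emph{Tait graph} of $D$ is the plane graph with a vertex for each black disc and an edge for each black band. Each edge $e$ has a sign $\ep(e)=\pm1$ recording the handedness of its band. (We say which handedness is positive in Subsection~\ref{ss.gl}.)

Every connected signed plane graph $G$ is the Tait graph of a diagram, whose link we denote by $L(G)$. The diagram is alternating if and only if all of the signs agree. The two smoothings of a crossing correspond to deleting and contracting its edge. By the matrix-tree theorem applied to the Goeritz matrix,
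\begin{equation}\label{e.det}
\det L(G)=|\tau(G)|,\qquad\text{where}\quad \tau(G):=\sum_{Y}\prod_{e\in Y}\ep(e),
\end{equation}
and $Y$ runs over the spanning trees of $G$.

If $D$ has $c$ crossings, and its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles, then its Turaev surface has genus
\[ g(D)=\tfrac12(2+c-s_A-s_B). \]
The Turaev genus $g_T(L)$ is the minimum of $g(D)$ over the diagrams of $L$. The \emph{dealternating number} $\dalt(L)$ is the minimum, over the diagrams of $L$, of the number of crossing changes needed to make the diagram alternating.

The Turaev surface is the surface of the partial dual of $G$ with respect to its negative edges \cite{Ch}. The next formula is a form, for plane graphs, of Moffatt's count of the handles of a partial dual \cite[Lemma~3.6]{Mo}.

\begin{proposition}\label{p.genus}
Let $D$ have Tait graph $G$. Let $k_+$ and $k_-$ be the numbers of components of the spanning subgraphs formed by the positive and by the negative edges of $G$. Then
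\[ g(D)=1+|V(G)|-k_+-k_-. \]
\end{proposition}
\begin{proof}
The circles of the two states bound regular neighbourhoods of the two spanning subgraphs. A neighbourhood of a plane graph with $v$ vertices, $e$ edges and $k$ components has $2k+e-v$ boundary circles. Hence $s_A+s_B=2k_++2k_-+c-2|V(G)|$.
\end{proof}

If $G$ has $d$ negative edges, then $k_+\geq1$ and $k_-\geq |V(G)|-d$, so $g(D)\leq d$. The same holds with the signs exchanged. This gives the inequality of Abe and Kishimoto \cite{AK},
\begin{equation}\label{e.dalt}
g_T(L)\leq\dalt(L).
\end{equation}

\subsection{Spanning surfaces}\label{ss.gl}
A \emph{spanning surface} of $L$ is a compact surface $F\subset S^3$ with boundary $L$ and no closed components. It need not be orientable or connected. Its \emph{Gordon--Litherland form} is the symmetric bilinear form on $H_1(F)$ given by
\[ \langle x,y\rangle_F=\lk(x,\tilde y), \]
where $\tilde y$ is the result of pushing $y$ off $F$ to both sides. We extend the form to real coefficients, and write $\sign F$ for its signature and $b^+(F)$ for its number of positive eigenvalues. We call $F$ positive or negative definite if its form is.

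\begin{theorem}[Gordon and Litherland \cite{GL}]\label{t.gl}
Let $F$ be a connected spanning surface of $L$.
\begin{enumerate}
\item A matrix of $\langle\,,\rangle_F$ presents $H_1(\Sigma(L))$. In particular its determinant is $\pm\det L$.
\item Orient $L$, and let $L'$ be the copy of $L$ obtained by pushing it into $F$. Then $\sign F-\frac12\lk(L,L')$ does not depend on $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Greene \cite{Gr}]\label{t.gr}
A non-split link that has both a positive definite and a negative definite connected spanning surface is alternating.
\end{theorem}

Let $a$ be a properly embedded arc in $F$. Choosing a side of $a$, algebraic intersection with $a$ gives a homomorphism $\alpha\colon H_1(F)\to\Z$. A neighbourhood of $a$ in $F$ is a band. Inserting a half-twist in this band does not change the space obtained by collapsing $a$ to a point, so we may identify the homology groups of the old and new surfaces. In the band, each strand of a cycle $x$ acquires one crossing with each of the two push-offs of each strand of a cycle $y$. So $\langle x,y\rangle$ changes by $\pm\alpha(x)\alpha(y)$, with a sign that depends only on the handedness of the half-twist. We call the half-twist \emph{positive} if this sign is $+$. Thus $k$ positive half-twists along $a$ replace the form by
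\begin{equation}\label{e.twist}
\langle x,y\rangle_F+k\,\alpha(x)\alpha(y).
\end{equation}

In particular, the black surface of a diagram with Tait graph $G$ has the quadratic form $\sum_e\ep(e)x_e^2$ on the cycles $x$ of $G$. The cycles of the white surface correspond to functions $u$ on $V(G)$, taken modulo constants, and its quadratic form is
\begin{equation}\label{e.white}
-\sum_{e=vw}\ep(e)\,\bigl(u(v)-u(w)\bigr)^2 .
\end{equation}

\begin{lemma}\label{l.tube}
If a spanning surface $F$ of $L$ has $k$ components, then $H_1(\Sigma(L))$ is the direct sum of $\Z^{k-1}$ and the group presented by $\langle\,,\rangle_F$. In particular, if $\det L\neq0$ then every spanning surface of $L$ is connected and has a non-degenerate form.
\end{lemma}
\begin{proof}
Make $F$ connected by adding $k-1$ thin tubes. This adds the meridians of the tubes to a basis of $H_1(F)$, and these pair to zero with every class. Now apply Theorem~\ref{t.gl}.
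\end{proof}

The following proposition connects spanning surfaces with the Turaev genus. It is essentially contained in \cite{DL1} and \cite{It}.

\begin{proposition}\label{p.state}
If $\det L\neq 0$, then $L$ has a spanning surface $F$ with $b^+(F)\leq g_T(L)$.
\end{proposition}
\begin{proof}
Orient $L$, and let $D$ be a diagram with $g(D)=g_T(L)$. Suppose it has $c$ crossings, of which $c_+$ are positive and $c_-$ are negative as oriented crossings. Form the two state surfaces of $D$ by capping the circles of the all-$A$ or all-$B$ state with disjoint discs and adding a half-twisted band at each crossing. They are connected, and their first Betti numbers add up to
\[ (1+c-s_A)+(1+c-s_B)=c+2g(D). \]
Their values of $\lk(L,L')$ are $-2c_-$ and $2c_+$, since a crossing contributes $0$ when its smoothing respects the orientation, and twice its sign otherwise (see, for example, \cite{FKP}). By Theorem~\ref{t.gl} we can name the two surfaces $F$ and $F'$ so that $\sign F=\sign F'-c$. Then
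\[ 2b^+(F)=b_1(F)+\sign F\leq b_1(F)+b_1(F')-c=2g(D).\qedhere \]
\end{proof}

\subsection{Networks and tangles}\label{ss.net}
We describe tangles in the language of electrical networks, following Goldman and Kauffman \cite{GK}. A \emph{network} $N$ is a signed graph drawn in a disc, with two vertices, its \emph{terminals}, on the boundary. It is the Tait graph of a tangle with four ends, the terminals being the two black regions that meet the boundary.

The \emph{vector} of $N$ is $(\tau(N),\varphi(N))$, considered up to an overall sign. Here $\tau(N)$ is as in \eqref{e.det}, and $\varphi(N)$ is the same sum taken over the spanning forests that consist of two trees, one containing each terminal. The \emph{conductance} of $N$ is $\tau/\varphi$. A path of $m$ edges of sign $\ep$ has vector $(1,\ep m)$. Networks with vectors $(\tau_1,\varphi_1)$ and $(\tau_2,\varphi_2)$ have a parallel connection with vector $(\tau_1\varphi_2+\tau_2\varphi_1,\varphi_1\varphi_2)$.

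An \emph{elementary operation} adds one edge of sign $\ep$ to a network, either in series at one of the terminals, or in parallel on one of the sides. The effects on the vector are, respectively,
\begin{equation}\label{e.ops}
(\tau,\varphi)\mapsto(\tau,\varphi+\ep\tau)\qquad\text{and}\qquad(\tau,\varphi)\mapsto(\tau+\ep\varphi,\varphi).
\end{equation}
On the tangle, an elementary operation twists two neighbouring ends around each other, and so is induced by a homeomorphism of the ball.

A network, or its tangle, is \emph{rational} if it arises from two isolated terminals by elementary operations. We use the following standard facts (see \cite{Co} and \cite[Section~2.2]{FM}).
\begin{itemize}
\item Rational tangles are classified, up to isotopy fixing the boundary, by their conductance in $\mathbb{Q}\cup\{\infty\}$. Every negative rational number is the conductance of a connected rational network all of whose edges are negative.
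\item Two disjoint arcs in the boundary sphere that join the four ends in pairs become a rational tangle when pushed into the ball. Its conductance is the \emph{slope} of the arcs, and the slope determines the pair of arcs up to isotopy. The arcs of slope $0$ are those in which the black surface meets the sphere.
\item The mapping class group of the sphere with four marked points acts on slopes through $\mathrm{PSL}_2(\Z)$, with the elementary operations acting as in \eqref{e.ops}. The kernel consists of the identity and the rotations by $\pi$ about the three coordinate axes.
\end{itemize}

The parallel connection of three rational networks with conductances $r_1,r_2,r_3$ is a Tait graph of the \emph{Montesinos link} $M(r_1,r_2,r_3)$. This link is unchanged if an integer is added to one $r_i$ and subtracted from another.

\begin{theorem}[Lickorish and Thistlethwaite \cite{LT}; see also \cite{CO}]\label{t.lt}
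If $r_1,r_2,r_3\in\mathbb{Q}\setminus\Z$ and $\lfloor r_1\rfloor+\lfloor r_2\rfloor+\lfloor r_3\rfloor\in\{-1,-2\}$, then $M(r_1,r_2,r_3)$ is not an alternating link.
\end{theorem}

\section{A family of quasi-alternating links}\label{s3}
We now define the links that we study, and establish those of their properties that can be read from a diagram.

\subsection{The construction}
Let $T$ be the parallel connection of a path of two negative edges and a path of three negative edges. Let $U$ be obtained from $T$ by adding two positive edges in series at one terminal. We use the same letters for the corresponding tangles. The tangle $T$ consists of two arcs, with no closed component. The vectors of $T$ and $U$ are $(5,-6)$ and $(5,4)$.

\begin{definition}\label{d.link}
Let $\Gamma$ be a connected plane graph, all of whose edges are positive. We say that $A=\{e_1,\dots,e_n\}\subseteq E(\Gamma)$ is \emph{admissible} if $A$ contains no cycle and $\Gamma-A$ is connected. In this case $L(\Gamma,A)$ denotes a link whose Tait graph is obtained from $\Gamma$ by replacing each edge of $A$ with a copy of $U$, inserted either way round.
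\end{definition}

For vectors $w_i=(\tau_i,\varphi_i)$, put
\[ \Psi(w_1,\dots,w_n):=\sum_Y\ \prod_{e_i\in Y}\tau_i\prod_{e_i\notin Y}\varphi_i , \]
where $Y$ runs over the spanning trees of $\Gamma$. This function is linear in each $w_i$ and has non-negative coefficients. Suppose that each $e_i$ is replaced by a network with vector $w_i$. A spanning tree of the resulting graph meets each network either in a spanning tree, or in a forest of two trees separating the terminals. By \eqref{e.det}, the resulting link therefore has determinant
\begin{equation}\label{e.psi}
|\Psi(w_1,\dots,w_n)|.
\end{equation}
In particular $\det L(\Gamma,A)=\Psi\bigl((5,4),\dots,(5,4)\bigr)>0$.

\begin{example}
Let $\Gamma$ be a $2$-cycle and let $A$ consist of one edge. Then $L(\Gamma,A)=M(-\frac12,-\frac13,\frac13)$. Up to mirror image this is the knot $8_{20}$, and its determinant is $5+4=9$.
\end{example}

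\subsection{Quasi-alternating resolutions}
The \emph{quasi-alternating} links form the smallest class that contains the unknot and has the following property: if both smoothings $L_0$ and $L_1$ of some crossing in a diagram of $L$ are in the class, and $\det L=\det L_0+\det L_1$, then $L$ is in the class. Every non-split alternating link is quasi-alternating \cite{OS}. The proof below resolves a twist region one crossing at a time, as in \cite{CK1}.

\begin{proposition}\label{p.qa}
If $A$ is admissible, then $L(\Gamma,A)$ is quasi-alternating.
\end{proposition}
\begin{proof}
For $m\in\{0,1,2,3\}$, let $U_m$ be obtained from $U$ by contracting $3-m$ edges of its negative path of length three. Let $U_\infty$ be obtained by removing this path, so that $U_\infty$ is a path with signs $+,+,-,-$. By the rules of Subsection~\ref{ss.net}, these networks have vectors
\[ w(m)=(m+2,4)\qquad\text{and}\qquad w(\infty)=(1,0). \]
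For $\mathbf m\in\{0,1,2,3,\infty\}^n$, let $L_{\mathbf m}$ be the link obtained by replacing each $e_i$ with $U_{m_i}$. We show that every $L_{\mathbf m}$ is quasi-alternating, by induction on the sum of the finite entries of $\mathbf m$.

Suppose that this sum is zero. Each copy of $U_\infty$ can be contracted to a vertex by two Reidemeister~II moves. (Its terminals remain distinct while the other copies are contracted, because $A$ contains no cycle.) Each copy of $U_0$ is a positive path with a negative $2$-cycle attached at a single vertex. So $L_{\mathbf m}$ is a connected sum of Hopf links and the link of a connected graph whose edges are all positive. It is therefore non-split and alternating.

Otherwise choose $i$ with $1\leq m_i\leq3$, and smooth a crossing on the path of length $m_i$ in $U_{m_i}$. One smoothing replaces $m_i$ by $m_i-1$. After Reidemeister~I moves, the other replaces $m_i$ by $\infty$. Both are quasi-alternating by induction. We have $w(m_i)=w(m_i-1)+w(\infty)$, and all of the vectors involved have non-negative entries. So the determinants add, by \eqref{e.psi}.
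\end{proof}

\subsection{An upper bound}
In the Tait graph $G$ of Definition~\ref{d.link}, the negative edges form $n$ cycles of length five, each meeting the positive edges in two vertices. We have $k_+=1+3n$ and $k_-=|V(G)|-4n$. By Proposition~\ref{p.genus}, this diagram has a Turaev surface of genus $n$. A move of the kind used in \cite{AK,AL} gives slightly more.

\begin{proposition}\label{p.up}
If $A$ is admissible and $|A|=n$, then $\dalt L(\Gamma,A)\leq n$.
\end{proposition}
\begin{proof}
Let $W$ be the operation that adds a positive edge in series, then a negative edge in parallel, and then a positive edge in series. By \eqref{e.ops}, it sends $(\tau,\varphi)$ to $(-\varphi,\tau)$. So it acts on slopes in the same way as a quarter-turn of the plane of the diagram. Its mapping class is therefore that of a rigid rotation $\rho$ of the ball that preserves this plane and exchanges the black and white boundary regions.

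The black bands of $\rho^{-1}(T)$ are the rotated white bands of $T$, so they are all positive. Thus $W(\rho^{-1}(T))$ is a diagram of the tangle $T$ whose network has exactly one negative edge. Using it for each copy of $T$ gives a Tait graph of $L(\Gamma,A)$ with exactly $n$ negative edges.
\end{proof}

\section{Conway spheres and the Turaev genus}\label{s4}
This section contains the lower bound, which determines the Turaev genus of all of the links of Section~\ref{s3}.

\begin{theorem}\label{t.main}
Let $A\subseteq E(\Gamma)$ be admissible, with $|A|=n$, and let $L=L(\Gamma,A)$. Then every spanning surface $S$ of $L$ has $b^+(S)\geq n$. Consequently
\[ g_T(L)=\dalt(L)=n. \]
\end{theorem}

We keep the following notation for the whole section. Fix a spanning surface $S$ of $L$. By Lemma~\ref{l.tube} it is connected and its form is non-degenerate. Let $B_1,\dots,B_n$ be disjoint balls that meet $L$ in the $n$ copies of $T$. After a small isotopy, $S$ is transverse to the Conway spheres $\partial B_i$. Then $S\cap\partial B_i$ consists of two arcs, of slope $r_i$ say, and possibly some closed curves. We divide the spheres into two types by setting
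\[ J=\{\,i: -\tfrac56\leq r_i<0\,\}\qquad\text{and}\qquad I=\{1,\dots,n\}\setminus J. \]
We treat the two types separately, and then combine the results.

\subsection{Classes inside the spheres}
Let $L_r$ be the link formed by $T$ together with two arcs of slope $r$ in its boundary sphere. When these arcs are pushed out of the ball, they form the reflection in the sphere of the rational tangle of conductance $r$. Hence $L_r=M(-\frac12,-\frac13,-r)$.

\begin{lemma}\label{l.closure}
If $-\frac56\leq r<0$, then no spanning surface of $L_r$ is negative definite.
\end{lemma}
\begin{proof}
There are two cases.

\smallskip
\noindent\underline{Case 1: $-\frac56<r<0$.}
We first find a positive definite spanning surface. Since $-r=1-(1+r)$, the link $L_r$ has a Tait graph that is the parallel connection of one positive edge and three connected networks with only negative edges. Their conductances are $-\frac12$, $-\frac13$ and $-(1+r)$.

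Let $u$ be a real function on the vertices, and let $\delta$ be the difference of its values at the terminals. By Dirichlet's principle, in a negative network of conductance $-\kappa$ the sum of the squared differences of $u$ along the edges is at least $\kappa\delta^2$. So the form \eqref{e.white} is at least
\[ \Bigl(\tfrac12+\tfrac13+(1+r)-1\Bigr)\delta^2=\Bigl(\tfrac56+r\Bigr)\delta^2, \]
which is positive when $\delta\neq0$. When $\delta=0$ the positive edge contributes nothing, and the form is positive unless $u$ is constant. The white surface is therefore positive definite.

It follows that $\det L_r\neq0$, so $L_r$ is non-split and all of its spanning surfaces are connected. Now $\lfloor-\frac12\rfloor+\lfloor-\frac13\rfloor+\lfloor-r\rfloor=-2$, so $L_r$ is not alternating, by Theorem~\ref{t.lt}. By Theorem~\ref{t.gr}, it has no negative definite spanning surface.

\smallskip
\noindent\underline{Case 2: $r=-\frac56$.}
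Here $L_r=M(-\frac12,-\frac13,\frac56)=M(\frac12,-\frac13,-\frac16)$. This is a pretzel link with columns of $2$, $3$ and $6$ crossings, and its two components are a trefoil and an unknot. The black surface of the pretzel diagram has a form with matrix
\[ \begin{pmatrix}-1&3\\3&-9\end{pmatrix}, \]
so $H_1(\Sigma(L_r))\cong\Z$. Every connected spanning surface therefore has a degenerate form.

Suppose that $F$ is a negative definite spanning surface. Then $F=F_1\sqcup F_2$, where $F_1$ spans the trefoil and $F_2$ spans the unknot. For $x\in H_1(F_1)$ and $y\in H_1(F_2)$ we have $\langle x,y\rangle_F=2\lk(x,y)$. So the form $-\langle\,,\rangle_F$ has a positive definite matrix
\[ Q=\begin{pmatrix}Q_1&2C\\2C^{t}&Q_2\end{pmatrix}, \]
with $C$ integral. By Lemma~\ref{l.tube}, $\det Q=1$. By Theorem~\ref{t.gl}, $\det Q_1=3$ and $\det Q_2=1$. However, any term in the expansion of $\det Q$ that uses an entry of $2C$ also uses an entry of $2C^t$. Thus $\det Q\equiv\det Q_1\det Q_2\pmod 4$, which is a contradiction.
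\end{proof}

\begin{lemma}\label{l.inside}
There are linearly independent classes $z_i\in H_1(S;\R)$, for $i\in J$, such that $z_i$ is represented by a cycle in the interior of $B_i$ and $\langle z_i,z_i\rangle_S\geq0$.
\end{lemma}
\begin{proof}
Let $i\in J$. The closed curves of $S\cap\partial B_i$ bound disjoint discs in the ball complementary to $B_i$. Add these discs to $S\cap B_i$ to obtain a surface $\widehat F_i\subset S^3$ with boundary $L_{r_i}$. (The discs may meet the rest of $S$, which plays no part here.) Discarding the closed components of $\widehat F_i$ leaves a spanning surface $F_i$ of $L_{r_i}$.

By Lemma~\ref{l.closure}, there is a non-zero class in $H_1(F_i;\R)$ with non-negative square. Represent it by a cycle that avoids the discs and lies in the interior of $B_i$, and let $z_i$ be the class of this cycle in $S$. The square of a cycle depends only on a neighbourhood of the cycle in the surface, so $\langle z_i,z_i\rangle_S\geq0$.

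To prove independence, let $\widehat S$ be the $2$-complex obtained from $S$ by attaching an abstract disc along each closed curve of $S\cap\partial B_i$, for all $i\in J$. It contains disjoint copies of the $\widehat F_i$. It is the union of these copies and of a second subcomplex, formed by the attached discs and the part of $S$ outside the interiors of the balls $B_i$ with $i\in J$. The two pieces meet in disjoint arcs and discs. By the Mayer--Vietoris sequence, the map
\[ \bigoplus_{i\in J}H_1(\widehat F_i;\R)\longrightarrow H_1(\widehat S;\R) \]
is injective. So the images of the $z_i$ in $H_1(\widehat S;\R)$ are linearly independent, and hence so are the $z_i$.
\end{proof}

\subsection{Classes dual to the arcs}
For $i\in I$, let $a_i$ be one of the two arcs of $S\cap\partial B_i$, and let $\alpha_i\colon H_1(S)\to\Z$ be intersection with $a_i$. As the form of $S$ is non-degenerate, there is a unique $y_i\in H_1(S;\R)$ such that
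\[ \langle y_i,x\rangle_S=\alpha_i(x)\qquad\text{for all }x. \]
We will study the products $\langle y_i,y_j\rangle_S$ by twisting $S$ along the arcs $a_i$, and computing the determinant of the new boundary in two ways.

\begin{lemma}\label{l.vector}
Write $r_i=p/q$ with $p$ and $q$ coprime integers, and let $k\in\Z$. Inserting $k$ positive half-twists in $S$ along $a_i$ changes its boundary by replacing the $i$th copy of $T$ with the tangle of a network whose vector is
\[ (5,-6)+k\,(5q+6p)\,(p,q). \]
\end{lemma}
\begin{proof}
First consider a tangle with vector $v=(\tau,\varphi)$, and an arc of slope $0$ in its boundary sphere. Twisting along this arc adds $k$ half-twists to the black surface at one terminal. This adds $k$ positive edges in series (or $-k$ negative edges, if $k<0$). By \eqref{e.ops}, the new vector is
\[ (\tau,\varphi+k\tau)=v+k\det(v,s_0)\,s_0,\qquad\text{where } s_0=(0,1). \]

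Now let $v=(5,-6)$ and $s=(p,q)$. By the Euclidean algorithm, there is a sequence $W$ of elementary operations whose matrix $X\in\mathrm{SL}_2(\Z)$ satisfies $Xs=\pm s_0$. The corresponding homeomorphism preserves orientation, and carries $a_i$, up to isotopy, to one of the two arcs of slope $0$. So twisting along $a_i$ has the same effect on the tangle as applying $W$, twisting along that arc, and then undoing $W$. The resulting network has vector
\[ X^{-1}\bigl(Xv+k\det(Xv,s_0)\,s_0\bigr)=v+k\det(v,s)\,s, \]
and $\det(v,s)=5q+6p$.
\end{proof}

The twisting takes place in a small neighbourhood of $a_i$, so the closed curves of $S\cap\partial B_i$ do not interfere with it.

\begin{lemma}\label{l.dual}
The matrix $\Lambda=\bigl(\langle y_i,y_j\rangle_S\bigr)_{i,j\in I}$ is positive definite.
\end{lemma}
\begin{proof}
Let $i\in I$. Since $r_i\neq-\frac56$, we can write $r_i=p_i/q_i$ in lowest terms with the signs chosen so that
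\[ d_i:=5q_i+6p_i>0. \]
If $p_i<0$, then $q_i>0$ and $-\frac56<r_i<0$, contrary to $i\in I$. Hence
\begin{equation}\label{e.cone}
p_i\geq0\qquad\text{and}\qquad q_i+2p_i=\tfrac15(d_i+4p_i)>0.
\end{equation}

Let $S_k$ be obtained from $S$ by inserting $k$ positive half-twists along every $a_i$ with $i\in I$. The two positive edges of $U$ send a vector $(\tau,\varphi)$ to $(\tau,\varphi+2\tau)$. So Lemma~\ref{l.vector} and \eqref{e.psi} give $\det(\partial S_k)=|P(k)|$, where
\[ P(k):=\Psi\bigl(w_1(k),\dots,w_n(k)\bigr),\qquad
w_i(k)=\begin{cases}(5,4)+k\,d_i\,(p_i,\;q_i+2p_i)&\text{if } i\in I,\\ (5,4)&\text{if } i\in J.\end{cases} \]
By \eqref{e.cone}, the polynomial $P$ has non-negative coefficients, and $P(0)>0$. Its degree is at most $|I|$. Since $\Gamma-A$ is connected, some spanning tree of $\Gamma$ avoids $A$. This tree contributes
\[ 4^{|J|}\prod_{i\in I}\bigl(4+k\,d_i(q_i+2p_i)\bigr) \]
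to $P(k)$, so the degree is exactly $|I|$.

For the second computation, choose a basis of $H_1(S)$. Let $Q$ be the matrix of $\langle\,,\rangle_S$, and let $C$ be the matrix whose columns are the functionals $\alpha_i$. Then $\Lambda=C^tQ^{-1}C$. By \eqref{e.twist}, the form of the connected surface $S_k$ has matrix $Q+kCC^t$. By Theorem~\ref{t.gl},
\[ |P(k)|=|\det(Q+kCC^t)|=|\det Q|\cdot|\det(\mathrm{Id}+k\Lambda)| \]
for every integer $k$. Two real polynomials whose squares agree at all integers are equal up to sign. Comparing values at $k=0$, we obtain the polynomial identity
\[ \det(\mathrm{Id}+k\Lambda)=P(k)/P(0). \]

The matrix $\Lambda$ is real and symmetric. It has no negative eigenvalue because $P$ has no positive root, and it is non-singular because $P$ has degree $|I|$.
\end{proof}

\subsection{Combining the classes}
\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $Z\subseteq H_1(S;\R)$ be the span of the classes $z_j$ of Lemma~\ref{l.inside}, and let $Y$ be the span of the classes $y_i$.

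Cycles in disjoint balls have linking number zero, so the $z_j$ are mutually orthogonal. The form is therefore non-negative on $Z$, which has dimension $|J|$. By Lemma~\ref{l.dual}, the form is positive definite on $Y$, which has dimension $|I|$. Each $z_j$ is represented by a cycle that misses every sphere $\partial B_i$, so
\[ \langle y_i,z_j\rangle_S=\alpha_i(z_j)=0. \]
Thus $Y$ and $Z$ are orthogonal. They intersect trivially, since $Y$ is definite.

The form is therefore non-negative on the $n$-dimensional space $Y\oplus Z$. This space meets every negative definite subspace trivially, so the form has at most $b_1(S)-n$ negative eigenvalues. As the form is non-degenerate, $b^+(S)\geq n$.

This holds for every spanning surface $S$, so Proposition~\ref{p.state} gives $g_T(L)\geq n$. By \eqref{e.dalt} and Proposition~\ref{p.up}, we have $g_T(L)\leq\dalt(L)\leq n$.
\end{proof}

\section{Hyperbolic knots of given Turaev genus}\label{s5}
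It remains to choose $\Gamma$ and $A$ so that $L(\Gamma,A)$ is a hyperbolic knot.

\begin{definition}
Let $n\geq2$, and let $\ell\geq1$ be odd. Form $\Gamma$ from a cycle of length $n+\ell$ by adding an edge parallel to each of $n$ consecutive edges, and let $A$ be the set of added edges. Then $A$ is a path and $\Gamma-A$ is a spanning cycle, so $A$ is admissible. We set $K_{n,\ell}:=L(\Gamma,A)$.
\end{definition}

\begin{theorem}\label{t.hyp}
For each $n\geq 2$, the links $K_{n,1},K_{n,3},K_{n,5},\dots$ are pairwise distinct hyperbolic quasi-alternating knots with
\[ g_T(K_{n,\ell})=\dalt(K_{n,\ell})=n. \]
The knot $K_{n,\ell}$ has a diagram with $8n+\ell$ crossings.
\end{theorem}

A link with a series-parallel Tait graph is arborescent, that is, algebraic in the sense of Conway. We use the following classification.

\begin{theorem}[Bonahon and Siebenmann; see {\cite[Theorem~1.5]{FG}}]\label{t.bs}
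A prime arborescent link that is not hyperbolic is of one of the following types:
\begin{enumerate}
\item the boundary of a single unknotted band;
\item a link with two isotopic components, each of which bounds a twice-punctured disc;
\item up to mirror image, a pretzel link $P(p,q,r,-1)$ with $p,q,r\geq2$ and $\frac1p+\frac1q+\frac1r\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.hyp}]
Write $K=K_{n,\ell}$, and let $X$ be the parallel connection of $U$ and a positive edge. The network $X$ has $8$ edges and vector $(9,4)$. The Tait graph of $K$ is a ring of $n$ copies of $X$ and $\ell$ positive edges. So it has $8n+\ell$ edges, and
\[ \det K=4n\cdot9^{n-1}+\ell\cdot9^n . \]
This number is odd, so $K$ is a knot. It increases with $\ell$, so the knots are distinct. They are quasi-alternating by Proposition~\ref{p.qa}, and Theorem~\ref{t.main} gives their Turaev genus and dealternating number.

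Next we show that $K$ is prime. The network $X$ arises from $T$ by elementary operations, so the two tangles have homeomorphic double branched covers. This cover is Seifert fibred over a disc, with two exceptional fibres of orders $2$ and $3$. The copies of $X$ are arranged in a ring, as in a Montesinos link, so the double branched cover of their complement is a circle bundle over a sphere with $n$ holes. Since $n\geq2$, all of these pieces are irreducible and have incompressible boundary. Hence their union $\Sigma(K)$ is irreducible. On the other hand, the double branched cover of a composite knot is a non-trivial connected sum, because only the unknot has cover $S^3$ \cite{Wa}. So $K$ is prime.

The Tait graph of $K$ is series-parallel, so Theorem~\ref{t.bs} applies. Links of the second type have more than one component. Links of the first type are alternating, and those of the third have dealternating number at most one. As $K$ is a knot with $\dalt(K)=n\geq2$, it is hyperbolic.
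\end{proof}

\begin{remark}
By \cite{MO}, the reduced Khovanov homology of $K_{n,\ell}$ and its knot Floer homology over $\Z/2$ are each supported on one diagonal. So no function of the widths of these theories bounds the Turaev genus, or the dealternating number, of a hyperbolic knot from above.

A diagram with $c$ crossings has $g(D)\leq c/2$, so the linear growth shown by the knots $K_{n,1}$ is optimal up to a constant factor. Also, Turaev's inequality \cite{Tu} shows that the crossing number of $K_{n,\ell}$ exceeds the span of its Jones polynomial by at least $n$.
\end{remark}

\begin{remark}
Our lower bound depends on the presence of essential Conway spheres. We do not know whether the Turaev genus is unbounded on the quasi-alternating knots that have no such spheres.
\end{remark}

\end{document}
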